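\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Teo}[Lem]{Theorem}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Tacnodes, cusps and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The number of conditions that prescribed singular points impose on plane
curves of a given degree is usually found by specialization, for instance by
the Horace method of A. Hirschowitz \cite{hir} or by its differential version
\cite{ah}. When some of the points are infinitely near, the difficulty is to
control the limits. In \cite{roe}, J. Ro\'e did this for points of
multiplicity at most two together with one point of arbitrary multiplicity.
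He obtained a maximal rank theorem and, from it, an existence criterion for
curves with tacnodes and cusps. In this paper we prove his maximal rank
theorem, in a stronger form, by Taylor's formula and linear algebra.

A zero--dimensional scheme $Z\subset\P^2$ has \emph{maximal rank in degree
$d$} if the restriction of forms of degree $d$ to $Z$ is injective or
surjective, and it has \emph{maximal rank} if this is so for every $d$.
Theorem \ref{main} lists exactly the degrees in which a general scheme of the
kind considered by Ro\'e fails to have maximal rank. It holds in any
characteristic, and does not need his two lower bounds on the numbers of
simple and double points. His statement \cite[Theorem 4.8]{roe} is corollary
\ref{original}.

The proof goes as follows. After blowing up the point of high multiplicity,
all other points lie on the graph of a polynomial $\varphi(x)$. A curve
$f(x,y)=0$ goes through them when $f(x,\varphi)$ and $f_y(x,\varphi)$ are
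divisible by two given monic polynomials. We replace these by powers of $x$,
and increase the order of $\varphi$ until $f$ is forced to be divisible by
$y$. Then we divide and repeat. For reasons of parity this may waste one
condition, which we recover by differentiating Taylor's formula once.

The argument is related to earlier work in several ways:
\begin{itemize}
\item The plan of raising the multiplicity of one point, by pushing the others
onto its exceptional divisor, is due to Ro\'e. In \cite{roe} it is carried out
with varieties of clusters, unloading and flat limits in the Hilbert scheme.
The key limit is obtained there from Zariski's results on the moduli of plane
branches, which is the source of the quadratic hypothesis in corollary
\ref{original}. We use none of these tools.
\item The closest work is Ro\'e's later paper \cite{roe2}, on unions of
singularity schemes of multiplicity two in any characteristic (see also
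\cite{roe3}). Our lemmas \ref{divide} and \ref{gain}, taken together, are a
version for linear systems of its Theorem 4.3, and use essentially the same
family of branches. That theorem is proved by means of further blowing-ups, a
generalized differential Horace lemma, and a computation of higher traces and
residuals of monomial ideals. The differentiation in lemma \ref{gain} replaces
all three. Our other simplification is the induction of proposition
\ref{square}, which leaves no low degrees to be treated separately.
\item Colliding points along a smooth curve is a known device. It is used in
\cite{roe2}, and for fat points it is described by division by monic
polynomials in \cite[Section 2]{tev}, where it is credited to L. \'Evain.
\item The case of distinct points was known from \cite{hir} and \cite{cm2},
and that of curvilinear schemes from \cite{cat} and \cite{cm1}. We do not rely
on these results.
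\end{itemize}

We close by deducing the existence criterion \cite[Theorem 4.12]{roe} in the
standard way, from Castelnuovo--Mumford regularity and Bertini's theorems.

\section{Preliminaries}
\label{prelim}

We work over an algebraically closed field $k$. A \emph{unibranched cluster}
is a sequence $K=(p_1,\dots,p_r)$, where $p_1$ is a point of a smooth surface
and each further point lies on the exceptional divisor of blowing up the
preceding one. A point is \emph{proximate} to $p_n$ if it lies on the
exceptional divisor of $p_n$ or on one of its strict transforms. Given
multiplicities $(m_1,\dots,m_r)$, a curve \emph{goes through} $K$ if it has
multiplicity at least $m_1$ at $p_1$ and its \emph{virtual transform} (the
total transform minus $m_1$ times the exceptional divisor) goes through
$(p_2,\dots,p_r)$. The local equations of such curves form the ideal of the
\emph{cluster scheme}. If each $m_n$ is at least the sum of the multiplicities
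of the points proximate to $p_n$, this scheme has length
$\sum m_n(m_n+1)/2$; see \cite[4.7]{cas}. We write $(2^i,1^j)$ for $i$ twos
followed by $j$ ones.

\begin{Lem}
\label{local}
Let $u,w$ be local coordinates. The first $i+j$ points of the branch $w=0$,
with multiplicities $(2^i,1^j)$, define the ideal $(w^2,u^iw,u^{2i+j})$.
\end{Lem}

\begin{proof}
At the $n$--th point we have coordinates $u$ and $w/u^{n-1}$, and the virtual
transform of $f$ is $f/u^{m_1+\dots+m_{n-1}}$. Distinct monomials transform
into distinct monomials. So $f$ goes through the cluster if and only if each
of its monomials $u^\alpha w^\beta$ satisfies
$\alpha+n\beta\ge m_1+\dots+m_n$ for all $n\le i+j$. This always holds if
$\beta\ge2$. It means $\alpha\ge i$ if $\beta=1$, and $\alpha\ge 2i+j$ if
$\beta=0$.
\end{proof}

We study the union $Z\subset\P^2$ of the schemes of unibranched clusters
$K_1,\dots,K_\rho$ with distinct origins and multiplicities
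$$
(m,2^{i_1},1^{j_1}),\quad (2^{i_2},1^{j_2}),\quad\dots,\quad
(2^{i_\rho},1^{j_\rho}),\qquad m\ge1 .
$$
Let $p$ be the origin of $K_1$ and $e$ the number of points of $K_1$ proximate
to $p$. These are the first $e$ points after $p$, and $0\le e\le i_1+j_1$.
Apart from this, we require each point to be proximate only to its
predecessor. Put
$$
i=\sum i_\ell,\qquad j=\sum j_\ell ,
$$
and assume that
\begin{equation}
\label{prox}
\min(2e,\,i+e)\le m .
\end{equation}
The length formula then applies, and $Z$ has length $m(m+1)/2+3i+j$. We call
$Z$ \emph{general} if the points of all $\rho$ clusters are in general
position, subject to the given proximities.

Take affine coordinates $X,Y$ centered at $p$, and the chart $X=xy$, $Y=y$ of
the blowing-up of $p$. The exceptional divisor is $y=0$. For $d\ge m$, the
virtual transforms $F(xy,y)/y^m$ of the polynomials $F$ of degree at most $d$
and multiplicity at least $m$ at $p$ form the space
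$$
V_{m,d}=\langle\, x^\alpha y^\beta \mid 0\le\beta\le d-m,\
0\le\alpha\le m+\beta \,\rangle ,
$$
of dimension $(m+1)+(m+2)+\dots+(d+1)$. If $f\in V_{m,d}$, then $f(x,0)$ has
degree at most $m$. If moreover $f(x,0)=0$ and $d>m$, then
$f/y\in V_{m+1,d}$.

On the blown-up plane, each of the clusters
$K_1\setminus\{p\},K_2,\dots,K_\rho$ lies on a smooth branch, since each of its
points is proximate only to its predecessor. For general $Z$ and suitable
$X,Y$, these branches have their origins in our chart, with distinct abscissae
$x_1=0,x_2,\dots,x_\rho$, and are transverse to the lines $x=x_\ell$. So they
are graphs of power series in $x-x_\ell$, and the $\ell$--th cluster amounts to
$x_\ell$ and the first $i_\ell+j_\ell$ coefficients of its series. By the
Chinese remainder theorem, all the clusters lie on the graph $y=\varphi(x)$ of
one polynomial of bounded degree. The proximities to $p$ say that $x^e$
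divides $\varphi$. Conversely, general $x_2,\dots,x_\rho$ and a general
multiple $\varphi$ of $x^e$ define clusters of the required kind. Hence, for
any large $n$, general schemes $Z$ are parametrized, up to projectivities, by
a dense open subset of the affine space
$$
T=\{(x_2,\dots,x_\rho,\varphi)\mid \varphi\in x^ek[x],\ \deg\varphi\le n\}.
$$

For monic polynomials $A,B\in k[x]$ consider the linear map
\begin{align*}
R(A,B,\varphi):V_{m,d}&\longrightarrow k[x]/(A)\oplus k[x]/(B)\\
f&\longmapsto \bigl(f(x,\varphi),\,f_y(x,\varphi)\bigr),
\end{align*}
where $f_y=\partial f/\partial y$.

\begin{Pro}
\label{collide}
Let $d\ge m$.
\begin{enumerate}
\item The scheme $Z$ given by $(x_2,\dots,x_\rho,\varphi)$ has maximal rank in
degree $d$ if and only if $R(A,B,\varphi)$ has maximal rank, where
$$
A=\prod(x-x_\ell)^{2i_\ell+j_\ell},\qquad B=\prod(x-x_\ell)^{i_\ell}.
$$
\item If $R(x^{2i+j},x^i,\varphi)$ has maximal rank for some
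$\varphi\in x^ek[x]$, then a general $Z$ has maximal rank in degree $d$.
\end{enumerate}
\end{Pro}

\begin{proof}
With $w=y-\varphi(x)$ we have $f\equiv f(x,\varphi)+f_y(x,\varphi)\,w$ modulo
$w^2$. So by lemma \ref{local} the kernel of $R(A,B,\varphi)$ is identified
with $H^0(\I_Z(d))$. The dimensions of its source and target differ by
$(d+1)(d+2)/2-\operatorname{length}Z$, and the first claim follows.

Take remainders on division by $A$ and $B$ as coordinates in the target. As
$A$ and $B$ are monic, the matrix of $R(A,B,\varphi)$ has polynomial entries
on the whole of $T$. By hypothesis, for $n$ large, one of its maximal minors is
nonzero at a point of $T$ with $x_2=\dots=x_\rho=0$. That minor is then
nonzero at a general point.
\end{proof}

\section{Specializing the branch}
\label{special}

Fix the degree $d$. In this section $m\le d$, $a$, $b$ and $e$ are arbitrary
nonnegative integers. We say that $(m,a,b,e)$ is \emph{empty} if there is
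$\varphi\in x^ek[x]$ such that $R(x^a,x^b,\varphi)$ is injective, that is, such
that no nonzero $f\in V_{m,d}$ satisfies the $a+b$ linear conditions
\begin{equation}
\label{cond}
x^a\mid f(x,\varphi),\qquad x^b\mid f_y(x,\varphi).
\end{equation}
An empty quadruple obviously stays empty when $e$ is decreased. We may also
choose $\varphi$ of order exactly $e$, because $\varphi+cx^e$ serves as well
as $\varphi$ for all but finitely many $c\in k$.

Both lemmas below come from Taylor's formula
\begin{equation}
\label{taylor}
f(x,0)=f(x,\varphi)-\varphi\,f_y(x,\varphi)+\varphi^2H ,
\end{equation}
in which $H$ is a polynomial.

\begin{Lem}
\label{divide}
Suppose that $d>m$, $2e>m$ and $a\ge b+e>m$. If
$(m+1,\,a-e,\,\max(b-e,0),\,e)$ is empty, then so is $(m,a,b,e)$.
\end{Lem}

\begin{proof}
Take $\varphi$ of order exactly $e$ showing that the first quadruple is empty,
and let $f\in V_{m,d}$ satisfy (\ref{cond}). The three terms on the right of
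(\ref{taylor}) are divisible by $x^{m+1}$, so $f(x,0)=0$ and $f=yg$ with
$g\in V_{m+1,d}$. Now
$$
f(x,\varphi)=\varphi\,g(x,\varphi),\qquad
f_y(x,\varphi)=g(x,\varphi)+\varphi\,g_y(x,\varphi).
$$
By the first equality $g(x,\varphi)$ has order at least $a-e\ge b$. By the
second, $g_y(x,\varphi)$ then has order at least $b-e$. Hence $g=0$.
\end{proof}

When $b\ge e$, this step spends $2e$ conditions to lower the dimension by
$m+1$, so for $m$ even it wastes at least one. The next lemma supplies the
missing condition.

\begin{Lem}
\label{gain}
Suppose that $m=2e$, $b\ge e$ and $a\ge b+e+2$. If $(m,a,b+1,e+1)$ is empty,
then so is $(m,a,b,e)$.
\end{Lem}

\begin{proof}
Take $\varphi_0=x^{e+1}\psi(x)$, with $\psi(0)\ne0$, showing that the first
quadruple is empty, and put
$$
\varphi_t=x^e(x-t)\,\psi(x).
$$
If $(m,a,b,e)$ is not empty, the linear equations (\ref{cond}) for $\varphi_t$
have a nonzero solution for every $t\in k$. So they have one over the field
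$k(t)$. Clearing denominators and dividing by a power of $t$, we get a
solution $f\in V_{m,d}\otimes k[t]$ with $f|_{t=0}\ne0$. Write
$$
f(x,\varphi_t)=x^aP(x,t),\qquad f_y(x,\varphi_t)=x^bQ(x,t).
$$
Formula (\ref{taylor}), divided by $x^{2e}$, reads
$$
\frac{f(x,0)}{x^{2e}}=x^{a-2e}P-x^{b-e}(x-t)\,\psi\,Q+(x-t)^2\psi^2H .
$$
The right side is a polynomial in $x,t$, and $f(x,0)$ has degree at most $2e$
in $x$. So both sides are independent of $x$. Differentiate with respect to
$x$ and set $x=t$:
$$
t^{b-e}\,\psi(t)\,Q(t,t)=t^{a-2e-1}\bigl((a-2e)P(t,t)+t\,P_x(t,t)\bigr).
$$
Since $a-2e-1>b-e$ and $\psi(0)\ne0$, we get $Q(0,0)=0$. Thus $f|_{t=0}$
satisfies (\ref{cond}) for $\varphi_0$ with $b+1$ in place of $b$, contrary to
the choice of $\varphi_0$.
\end{proof}

\begin{Pro}
\label{square}
Let $d>m\ge1$ and $a+b=\dim V_{m,d}$. Then $(m,a,b,e)$ is empty provided that
\begin{enumerate}
\item[\rm(i)] $\min(2e,\,b+e)\le m+1$,
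\item[\rm(ii)] $a\ge 2b$, with strict inequality if $d=m+2$ and $m$ is even,
\item[\rm(iii)] $b+e\le m+1$ if $d=m+1$.
\end{enumerate}
\end{Pro}

\begin{proof}
We use descending induction on $m$. If $m=d-1$, take $\varphi=x^{m+1-b}$, as
(iii) allows. An element of $V_{m,d}$ is $f=P(x)+yQ(x)$, with $\deg P\le m$ and
$\deg Q\le m+1$, and (\ref{cond}) says that $x^a\mid P+\varphi Q$ and
$x^b\mid Q$. As $\deg(P+\varphi Q)\le 2m+2-b<a$, we have $P=-\varphi Q$. This
is divisible by $x^{m+1}$, so $P=Q=0$.

Now let $m\le d-2$. Then $a+b\ge 3m+6$, and $a\ge2b$ gives
\begin{equation}
\label{room}
a-b\ge (a+b)/3\ge m+2 .
\end{equation}
Define $e'$ and $b'$ by the following table, and put $a'=a-e'$.
$$
\begin{array}{l|c|c|c|c}
 & e' & b' & b'+e' & a'-2b'\\ \hline
2b\le m & m+1-b & 0 & m+1-b & a'\\
2b>m,\ m\text{ odd} & (m+1)/2 & b-e' & b & a-2b+e'\\
2b>m,\ m\text{ even} & m/2+1 & b+1-e' & b+1 & a-2b+e'-2
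\end{array}
$$
In every row $b'\ge0$ and $a'+b'=a+b-(m+1)=\dim V_{m+1,d}$.

It is enough to show that $(m+1,a',b',e')$ is empty. Indeed, in the first two
rows lemma \ref{divide} then shows that $(m,a,b,e')$ is empty, and $e\le e'$
by (i). In the third row it shows that $(m,a,b+1,e')$ is empty; hence so is
$(m,a,b,e'-1)$ by lemma \ref{gain}, and $e\le e'-1$ by (i). The lower bounds on
$a$ required by the lemmas all follow from (\ref{room}).

It remains to check the three hypotheses for $(m+1,a',b',e')$.
\begin{enumerate}
\item[(i)] We have $b'+e'\le m+1$ in the first row, and $2e'\le m+2$ in the
other two.
\item[(ii)] In the first two rows $a'-2b'>0$. In the third, $a'-2b'\ge0$
because $m\ge2$, and this suffices because $m+1$ is odd.
\item[(iii)] If $d=m+2$, then $a+b=3m+6$. So (ii) gives $b\le m+2$, and
$b\le m+1$ if $m$ is even. In every row, then, $b'+e'\le m+2$. \qedhere
\end{enumerate}
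\end{proof}

\section{Maximal rank and singular curves}

We return to the schemes $Z$ of section \ref{prelim}, which are assumed to
satisfy (\ref{prox}).

\begin{Teo}
\label{main}
A general $Z$ fails to have maximal rank in degree $d$ if and only if one of
the following holds:
\begin{enumerate}
\item[\rm(a)] $d=m$, $i\ge1$ and $2i+j\le m$;
\item[\rm(b)] $d=m+1$, $i+e\ge m+2$ and $2i+j\le m+1+e$;
\item[\rm(c)] $d=m+2$, $m$ is even, $i=m+2$ and $j=0$.
\end{enumerate}
\end{Teo}

\begin{proof}
No curve of degree $d<m$ contains $Z$. For $d\ge m$ we use proposition
\ref{collide} and its notation. If $d=m$, then $R=R(A,B,\varphi)$ is the map
$f\mapsto(f,0)$ on the polynomials in $x$ of degree at most $m$. It is neither
injective nor surjective exactly in case (a).

Let $d>m$, and suppose that neither (b) nor (c) holds. Put $v=\dim V_{m,d}$
and
$$
(a,b)=\begin{cases}
(v-i,\ i)&\text{if } 3i+j\le v,\\
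(2i+j,\ v-2i-j)&\text{if } 2i+j\le v<3i+j,\\
(v,\ 0)&\text{if } v<2i+j .
\end{cases}
$$
The $v$ conditions (\ref{cond}) for $(a,b)$ include those for $(2i+j,i)$ in the
first case, and are among them in the other two. So if $(m,a,b,e)$ is empty,
then $R(x^{2i+j},x^i,\varphi)$ is surjective or injective for some
$\varphi\in x^ek[x]$, and a general $Z$ has maximal rank in degree $d$.

We check the hypotheses of proposition \ref{square}. As $b\le i$, (i) follows
from (\ref{prox}). Next, $a\ge 2b$, with equality only if $j=0$ and $3i=v$.
For $d=m+2$ this means $j=0$ and $i=m+2$, so (ii) holds because (c) does not.
Finally let $d=m+1$, so that $v=2m+3$. If $i+e\le m+1$, then (iii) is clear.
Otherwise $2i+j\ge m+2+e$, because (b) does not hold. Then $3i+j>v$ and,
since $e\le m$,
$$
b=\max(v-2i-j,\,0)\le m+1-e .
$$
This proves maximal rank outside the listed cases.

In case (b), the kernel of $R$ contains $yA/x^e$. Moreover $x^eB$ divides both
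$A$ and $\varphi B$, so $(F,G)\mapsto F-\varphi G$ maps the target of $R$ onto
$k[x]/(x^eB)$, which has dimension at least $m+2$. Its composition with $R$ is
$f\mapsto f(x,0)$, of rank at most $m+1$. So $R$ is not surjective either.

In case (c), the space $V_{m/2,\,m/2+1}$ has dimension $m+3>\deg B$, so it
contains some $g\ne0$ with $B\mid g(x,\varphi)$. As $A=B^2$, the kernel of $R$
contains $g^2$, whereas its source and target have the same dimension $3m+6$.
\end{proof}

If $R$ is surjective in one degree, it is so in all higher degrees. Hence only
finitely many open conditions are involved, and one general $Z$ serves for
all $d$.

We now recover Ro\'e's statement. For $s\ge1$, let $U_s$ be the set of
unibranched clusters in which every point is proximate to its predecessor,
$p_2,\dots,p_s$ are proximate to $p_1$, and there are no other proximities.

\begin{Cor}[{\cite[Theorem 4.8]{roe}}]
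\label{original}
Let $K_1$ be general in $U_s$, and let $K_2,\dots,K_\rho$ be general, with
multiplicities as in section \ref{prelim}. Suppose that
$$
m\ge\min(s+i,\,2s),\qquad 3i+j\ge 2m+3,\qquad 4j\ge m^2-4m-6 .
$$
Then $Z$ has maximal rank, unless $(m,i,j)$ is $(2,4,0)$ or $(4,6,0)$.
\end{Cor}

\begin{proof}
Final points of multiplicity zero, if any, may be discarded. As $e\le s$, the
first hypothesis gives $m\ge1$ and (\ref{prox}), so theorem \ref{main} applies.
In case (a) we would have $3i+j\le 3m/2$, against the second hypothesis. In
case (b), (\ref{prox}) gives $2e\le m$, so
$$
0\le j\le m+1+e-2(m+2-e)\le m/2-3 .
$$
Then $m\ge6$ and $4j\le 2m-12<m^2-4m-6$, against the third hypothesis. In case
(c), the third hypothesis leaves only $m=2$ and $m=4$.
\end{proof}

That $K_1$ is general in $U_s$ is implicit in the statement in \cite{roe} and
explicit in its proof. It cannot be omitted: a cluster with multiplicities
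$(2^6)$ along a line defines a scheme contained in a conic.

A \emph{tacnode of order $t\ge1$} is a singularity formally equivalent to
$w^2=u^{2t}$, and a \emph{cusp of order $n\ge1$} is one formally equivalent to
$w^2=u^{2n+1}$. To construct curves with these singularities we use two
classical facts. First, a coherent sheaf $\mathcal F$ on $\P^2$ with
$H^1(\mathcal F(-1))=H^2(\mathcal F(-2))=0$ is generated by its global
sections \cite[Lecture 14]{mum}. Second, in characteristic zero, a general
member of a linear system without fixed part is smooth off the base locus, and
it is irreducible if the associated rational map has two--dimensional image
(Bertini's theorems, \cite[6.3]{jou}).

\begin{Teo}[{\cite[Theorem 4.12]{roe}}]
\label{exist}
Suppose that $k$ has characteristic zero and that
$$
M=\sum_{\ell=1}^{\tau}t_\ell+\sum_{\ell=1}^{\nu}(n_\ell+1)
\qquad\text{satisfies}\qquad 6\le M\le\frac{d(d+1)}6 .
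$$
Then there is a reduced irreducible plane curve of degree $d$ whose
singularities are exactly $\tau$ tacnodes of orders $t_1,\dots,t_\tau$ and
$\nu$ cusps of orders $n_1,\dots,n_\nu$.
\end{Teo}

\begin{proof}
Let $Z$ be defined by $\tau+\nu$ general clusters on smooth branches, with
multiplicities $(2^{t_\ell})$ and $(2^{n_\ell+1})$. Theorem \ref{main}, with
$m=2$, $e\le1$, $i=M-1\ge5$ and $j=0$, shows that $Z$ has maximal rank. Its
length is $3M\le d(d+1)/2$, so $H^1(\I_Z(d-1))=0$. By lemma \ref{local}, $Z$
contains the scheme $Z'$ defined, in suitable local coordinates, by
$$
(w^2,\,u^{t}w,\,u^{2t}),\quad t=t_\ell,
\qquad\text{and}\qquad
(w^2,\,u^{n+1}w,\,u^{2n+1}),\quad n=n_\ell,
$$
at the first $\tau$ and the last $\nu$ points respectively. Hence
$H^1(\I_{Z'}(d-1))=0$. Also $H^2(\I_{Z'}(d-2))=H^2(\O_{\P^2}(d-2))=0$, so
$\I_{Z'}(d)$ is globally generated.

A general curve $C$ of degree $d$ through $Z'$ is therefore smooth off $Z'$,
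and in particular reduced. At a point of $Z'$ it has an equation
$$
\alpha w^2+\beta u^{t}w+\gamma u^{2t}
\qquad\text{or}\qquad
\alpha w^2+\beta u^{n+1}w+\gamma u^{2n+1},
$$
where the functions $\alpha,\beta,\gamma$ take general values at the point.
Completing the square shows that this is a tacnode of order $t$ or a cusp of
order $n$.

The linear system has dimension $r\ge d(d+3)/2-3M\ge d$. If $C$ were
reducible, the system would map the plane to a nondegenerate curve in $\P^r$,
whose degree is at least $r$. So $C$ would have at least $d$ components, and
would be a union of $d$ lines. Having only double points, it would have
$d(d-1)/2$ of them. This is impossible, because $d\ge6$ and so
$\tau+\nu\le d(d+1)/6<d(d-1)/2$.
\end{proof}

\end{document}
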